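\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{microtype,lmodern}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\bcM}{\overline{\mathcal M}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bfMap}{\mathbf{Map}}
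\newcommand{\longto}{\longrightarrow}

\begin{document}

\title{Naive tangency conditions via a contracted bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the formula of Janda and Yu that converts a naive tangency condition along an lci subvariety into descendent insertions.
  We move the marked point onto a contracted rational bubble, where the jet of the map is constant.
  The formula is then read off from an excess bundle.
  Neither equivariant Chow groups nor virtual localization are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Counting curves tangent to a given subvariety is one of the oldest problems of enumerative geometry.
The most direct way to impose a tangency at a marked point is to ask that the jet of the curve at that point lie in the subvariety.
Porta and Yu \cite{PY} built such \emph{naive tangency conditions} into non-archimedean Gromov--Witten theory.
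Janda and Yu \cite{JY} developed the algebraic theory, and their main theorem computes these conditions in terms of descendents.

\medskip

The purpose of this paper is to give a simpler proof of that theorem, in its full generality.

\medskip

To state it, fix a smooth complex projective variety $X$, and let $\bcM_{g,n}(X,\beta)$ be the stack of $n$-pointed stable maps of genus $g$ and class $\beta$.
To the $i$-th marked point attach an integer $m_i \ge 1$ and an lci closed subscheme $\iota_i\colon Z_i \hookrightarrow X$, with normal bundle $N_i$ of rank $r_i$.
Prestable curves together with an $(m_i-1)$-jet in $X$ at the $i$-th marked point form a stack $X_i^{m_i}$, which receives an evaluation map
\[ \ev_i^{m_i}\colon \bcM_{g,n}(X,\beta) \longto X_i^{m_i}. \]
The jets in $Z_i$ form a derived closed substack $\zeta_i\colon Z_i^{m_i} \to X_i^{m_i}$, and the naive tangency condition is the operational Chow class $(\ev_i^{m_i})^*\zeta_{i!}(1)$.
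The definitions are recalled in Sections~\ref{sec:review} and~\ref{sec:naive}.

\begin{theorem}[{Janda--Yu \cite[Theorem~1.1]{JY}}; see Theorem~\ref{thm:main}] \label{thm:intro}
  In $A^*(\bcM_{g,n}(X,\beta))$,
  \[
    (\ev_i^{m_i})^* \zeta_{i!}(1)
    = \ev_i^* \iota_{i!} \prod_{k=1}^{m_i-1} \sum_{j=0}^{r_i} (k\psi_i)^{r_i-j} c_j(N_i).
  \]
  Here $\psi_i$ is the cotangent line class, and $\ev_i^*\iota_{i!}(\psi_i^a\gamma)$ stands for $\psi_i^a\,\ev_i^*\iota_{i!}(\gamma)$ when $\gamma \in A^*(Z_i)$.
\end{theorem}

For divisors, the factors in this product have a longer history.
Gathmann \cite[Construction~2.1]{Ga} obtained the classes $k\psi_i + \ev_i^*[Z_i]$ from the principal parts of the equation of $Z_i$, and Okounkov--Pandharipande \cite[Proposition~1.1]{OP} made the corresponding computation for a point on a curve.
A general lci subscheme need not be cut out by a regular section of a vector bundle, and the only earlier proof we know in this generality is that of \cite{JY}.
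It first compares $X_i^{m_i}$ with the quotient of the jet scheme of $X$ by $\Gm$.
It then reduces to constant jets by means of Poincar\'e duality on Artin stacks, the equivariant Chow ring of the jet scheme, an equivariant global resolution of the obstruction theory, and the virtual localization formula \cite{GP}.

We keep from \cite{JY} the idea of reducing to constant jets, but we reach them without any of these steps.
The observation is that $X_i^{m_i}$ parametrizes jets on \emph{prestable} curves, so nothing prevents us from creating an unstable component.
In Section~\ref{sec:alternative}, a single blow-up of the source curve deforms $\ev_i^{m_i}$, over $\PP^1$, to a map for which the marked point lies on a contracted bubble.
In Section~\ref{sec:relation}, we compute with this map.
Its jet is constant, so of the $m_i r_i$ local equations for tangency, $r_i$ say that the marked point maps to $Z_i$, and the others vanish identically.
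The latter contribute the Euler class of an excess bundle, and this is the product in Theorem~\ref{thm:intro}.

Both tools are classical.
The blow-up is the deformation to the normal cone \cite[\S5.1]{Fu} of the marked section.
The last step is the split case of the excess intersection formula (see \cite[\S6.3]{Fu}, and \cite[\S3]{Kh} for derived stacks), which we verify directly.
From \cite{JY} we use only the definitions.
In particular we avoid \cite[Lemma~4.1]{JY}, which needs a correction for $m_i \ge 3$ (see Remark~\ref{rem:linearization}).

\section{Review of Gysin maps on algebraic stacks} \label{sec:review}

Our conventions are those of \cite[\S2]{JY}.
The ground field is $\bbC$, and $A_*$ denotes the Chow groups of Kresch \cite{Kr} with rational coefficients.
By a \emph{test stack} we mean an algebraic stack of finite type that is stratified by global quotients.
An operational class $\alpha \in A^*(Y)$ assigns to each map $b\colon B \to Y$ from a test stack an endomorphism $x \mapsto b^*\alpha \cap x$ of $A_*(B)$, compatibly with representable proper pushforward, flat pullback and Gysin maps \cite[Appendix~C]{BS}.
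We often omit pullbacks of bundles and of operational classes from the notation.

Gysin maps of regular immersions are functorial and commute with Chern classes, and the zero section $0_Q$ of a vector bundle $Q$ satisfies $0_Q^!\,0_{Q*}x = e(Q) \cap x$, where $e$ is the top Chern class (see \cite[Theorem~2.1.12 and \S\S2--3]{Kr}).
If $N$ and $Q$ are vector bundles on a test stack, the inclusion $\nu\colon N \to N \oplus Q$ is the zero section of the pullback of $Q$ to $N$.
Hence
\begin{equation} \label{eq:excess}
  0_{N\oplus Q}^!\,\nu_* y = 0_N^!\,\nu^!\nu_* y = e(Q) \cap 0_N^!\,y
  \qquad\text{for } y \in A_*(N).
\end{equation}

Now let $\zeta\colon Y' \to Y$ be a derived lci closed immersion into a classical stack.
Its tangent complex is $E[-1]$ for a vector bundle $E$, the normal bundle.
Given a test stack $b\colon B \to Y$, let $w\colon W \hookrightarrow B$ be the classical preimage of $Y'$, with ideal sheaf $\cI$.
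The obstruction theory of $\zeta$ (see \cite[\S1]{STV}) gives a surjection
\begin{equation} \label{eq:obstruction}
  E^\vee|_W \longto \cI/\cI^2,
\end{equation}
and thereby embeds the normal cone $C_{W/B}$ in $E|_W$.
Wherever $Y'$ is the derived zero locus of a section $s$ of a vector bundle, $E$ is the restriction of that bundle, and \eqref{eq:obstruction} is the map $\ell \mapsto \ell(b^*s)$.
The \emph{virtual pullback} \cite[\S3]{Ma} is the composition
\begin{equation} \label{eq:virtual}
  \zeta^!\colon A_*(B) \xrightarrow{\ \mathrm{sp}\ } A_*(C_{W/B}) \longto A_*(E|_W) \xrightarrow{\ 0_E^!\ } A_*(W),
\end{equation}
in which the specialization map $\mathrm{sp}$ depends only on $W \subset B$.
The \emph{Gysin pushforward} of $\gamma \in A^*(Y')$ is defined by
\begin{equation} \label{eq:pushforward}
  b^*\zeta_!(\gamma) \cap x = w_*\big(\gamma \cap \zeta^! x\big).
\end{equation}
It is an operational class by \cite[Theorems~4.1 and~4.3]{Ma}.

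We also record the standard fact that operational classes are constant in pencils.

\begin{lemma} \label{lem:pencil}
  Let $h\colon M \times \PP^1 \to Y$ be a morphism of algebraic stacks, and let $h_\lambda$ be its restriction to $M \times \{\lambda\}$.
  Then $h_0^*\alpha = h_\infty^*\alpha$ for every $\alpha \in A^*(Y)$.
\end{lemma}
\begin{proof}
  Let $B \to M$ be a test stack and $x \in A_*(B)$.
  Let $q\colon B \times \PP^1 \to B$ be the projection and $\epsilon_\lambda$ its section at $\lambda$.
  Since $\alpha$ commutes with $\epsilon_{\lambda*}$,
  \[
    h_\lambda^*\alpha \cap x
    = q_*\big(h^*\alpha \cap \epsilon_{\lambda*}x\big)
    = q_*\big(h^*\alpha \cap c_1(\cO_{\PP^1}(1)) \cap q^*x\big),
  \]
  and the last expression does not involve $\lambda$.
\end{proof}

\section{Naive tangency conditions} \label{sec:naive}

In this section, we recall the definition of \cite[\S3]{JY} and write it out in local equations.
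Only one marked point plays a role, so we drop the index $i$ from $Z_i$, $\iota_i$, $\zeta_i$, $N_i$, $r_i$, $m_i$, $\psi_i$ and $\ev_i$.
We put $M = \bcM_{g,n}(X,\beta)$, and let $L$ be the tangent line bundle on $M$ at the marked point, so that $\psi = c_1(L^{-1})$.

Let $\fM$ be the stack of $n$-pointed prestable curves of genus $g$.
In its universal curve, the $m$-th power of the ideal of the $i$-th section cuts out a substack $D$.
The projection $\pi\colon D \to \fM$ is finite and flat of degree $m$, so
\[ P \coloneqq \pi_*\cO_D \]
is a vector bundle of rank $m$.
We keep the letters $D$, $\pi$ and $P$ after any base change.
For a scheme $Y$, consider the derived mapping stack
\[ JY \coloneqq \bfMap_{\fM}(D, Y \times \fM), \]
with its universal jet $f\colon D \to Y$.
A map from a classical stack to $JY$ is a family of pointed prestable curves together with a morphism $D \to Y$.
By its definition, $J$ preserves derived fiber products.
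For $Y$ quasi-projective and lci, $JY$ is algebraic and locally of finite presentation, with tangent complex
\begin{equation} \label{eq:tangent}
  \bbT_{JY/\fM} \simeq \pi_* f^* \bbT_Y,
\end{equation}
naturally in $Y$ (see \cite[\S3.3]{Lu} or \cite[\S5.1]{HP}).
In particular, $JX$ is smooth over $\fM$, hence classical.

The stacks $X_i^{m_i}$ and $Z_i^{m_i}$ of the introduction are $JX$ and $JZ$, and $\zeta\colon JZ \to JX$ is induced by $\iota$.
The map $\ev^m\colon M \to JX$ sends a stable map to its source curve and its restriction to $D$.

\begin{lemma} \label{lem:equations}
  The map $\zeta$ is a derived lci closed immersion with normal bundle $E = \pi_*f^*N$.
  Suppose that $Z$ is cut out on an open set $U \subset X$ by a regular sequence $z = (z_1,\dots,z_r)$.
  Then, over the open substack $JU \subset JX$, the map $\zeta$ is the derived zero locus of the section $z \circ f$ of $P^{\oplus r}$, and the resulting isomorphism $E \simeq P^{\oplus r}$ is induced by $dz\colon N \simeq \cO^{\oplus r}$.
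\end{lemma}
\begin{proof}
  Since $D$ is a nilpotent thickening of the marked point, a jet factors through $U$ if and only if the marked point maps to $U$.
  So the substacks $JU$ are open, and together with $J(X \setminus Z)$ they cover $JX$.
  The scheme $Z \cap U$ is the derived fiber of $z\colon U \to \bbA^r$ over $0$.
  Hence $J(Z \cap U)$ is the derived fiber product of $JU$ and $J\{0\}$ over $J\bbA^r$.
  Now $J\bbA^r$ is the total space of $P^{\oplus r}$ over $\fM$, and $J\{0\}$ is its zero section.
  This gives the description as a zero locus.
  The assertions about $E$ follow from \eqref{eq:tangent} and its naturality for $\iota$ and $z$.
\end{proof}

Thus \eqref{eq:pushforward} defines a class $\zeta_!(1) \in A^*(JX)$, and its pullback $(\ev^m)^*\zeta_!(1) \in A^*(M)$ is the \emph{naive tangency condition} of order $m$ along $Z$.
The invariants of \cite{JY} are the integrals of products of such classes over the virtual fundamental class of $M$.

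\section{Alternative evaluation map} \label{sec:alternative}

In this section, we deform $\ev^m$ inside $JX$ to a family of constant jets.

\begin{lemma} \label{lem:bubble}
  There is a morphism $h\colon M \times \PP^1 \to JX$ such that $h_\infty = \ev^m$, and such that the family of jets classified by $h_0$ satisfies
  \[
    f = \ev \circ \pi
    \qquad\text{and}\qquad
    P = \cO \oplus L^{-1} \oplus \dots \oplus L^{-(m-1)},
  \]
  where the summand $\cO$ is spanned by the function $1$.
\end{lemma}
\begin{proof}
  Let $\cC \to M$ be the universal curve, and $S \subset \cC$ the image of the $i$-th section, whose normal bundle is $L$.
  Let $\tC$ be the blow-up of $\cC \times \PP^1$ along $S \times \{0\}$.

  Locally on $M$, choose an equation $t$ for $S$; it is a relative \'etale coordinate on $\cC$ near $S$.
  Let $\lambda$ be the coordinate on $\PP^1 \setminus \{\infty\}$.
  Near the center of the blow-up, $\tC$ is covered by two charts with \'etale coordinates $(u,\lambda)$ and $(t,v)$ over $M$, where
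  \[ t = \lambda u \qquad\text{and}\qquad \lambda = tv \]
  respectively.
  Hence $\tC \to M \times \PP^1$ is a flat proper family of nodal curves.
  Its fiber over $\infty$ is $\cC$.
  Its fiber over $0$ is $\cC$ with the exceptional $\PP^1$-bundle $\PP(L \oplus \cO)$ attached along $S$.
  The complement of $\cC$ in this fiber is the total space of $L$, with linear coordinate $u$.

  As $i$-th marking of $\tC$ take the strict transform $\{u = 0\}$ of $S \times \PP^1$.
  It lies in the smooth locus, and over $0$ it is the zero section of $L$.
  The other markings avoid the center, so they lift to $\tC$.
  We obtain a family of $n$-pointed prestable curves of genus $g$ with a map $\tC \to \cC \to X$.
  Restricting this map to $D \subset \tC$ defines $h$, and $h_\infty = \ev^m$.

  Over $0$, the substack $D$ is the $(m-1)$-th infinitesimal neighborhood of the zero section in $L$, which gives the formula for $P$.
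  It is contained in the exceptional divisor, whose map to $\cC$ factors through $S$.
  Therefore $f = \ev \circ \pi$.
\end{proof}

\begin{remark} \label{rem:linearization}
  The comparison of evaluation spaces in \cite{JY} rests on \cite[Lemma~4.1]{JY}, which identifies $D$, over all of $\fM$, with the $(m-1)$-th infinitesimal neighborhood of the zero section of the tangent line bundle.
  Such an identification exists locally, but in general not globally.
  For instance, when $(g,n) = (0,1)$ and $m \ge 3$, the automorphism $t \mapsto t/(1+t)$ of $(\PP^1,0)$ acts trivially on the tangent line and nontrivially on $\bbC[t]/(t^m)$.
  Lemma~\ref{lem:bubble} provides the identification after a deformation, which is enough for the theorem.
\end{remark}

\section{Relation to descendent classes} \label{sec:relation}

We can now prove the formula, in both of the forms given in \cite[Theorem~5.4]{JY}.
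Let $\varphi\colon M \to B\Gm$ classify $L$, so that $\varphi^*\Lambda = L$ for the weight one representation $\Lambda$ of $\Gm$.

\begin{theorem} \label{thm:main}
  In $A^*(M)$,
  \begin{align*}
    (\ev^m)^*\zeta_!(1)
    &= (\ev \times \varphi)^* (\iota \times \id_{B\Gm})_! \prod_{k=1}^{m-1} e\big(N \boxtimes \Lambda^{\otimes(-k)}\big) \\
    &= \ev^* \iota_! \prod_{k=1}^{m-1} \sum_{j=0}^{r} (k\psi)^{r-j} c_j(N),
  \end{align*}
  where the last expression is interpreted as in Theorem~\ref{thm:intro}.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:pencil} and~\ref{lem:bubble}, the left-hand side equals $h_0^*\zeta_!(1)$.
  Let $B \to M$ be a test stack, regarded as a stack over $JX$ via $h_0$, and let $x \in A_*(B)$.
  Let $w\colon W \hookrightarrow B$ be the preimage of $Z$ under $\ev$, with ideal sheaf $\cI$.

  Let $z$ be local equations for $Z$ as in Lemma~\ref{lem:equations}.
  Since $f = \ev \circ \pi$, the local equation of $JZ$ pulls back on $B$ to the section
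  \begin{equation} \label{eq:constant}
    z \circ f = (z \circ \ev,\, 0, \dots, 0)
    \qquad\text{of}\qquad
    P^{\oplus r} = \bigoplus_{k=0}^{m-1} (L^{-k})^{\oplus r}.
  \end{equation}
  So the classical preimage of $JZ$ in $B$ is again $W$.
  On $W$, the normal bundle of $\zeta$ is
  \[
    E|_W = \pi_*\pi^*N = N \otimes P = N \oplus Q,
    \qquad\text{where}\quad
    Q \coloneqq \bigoplus_{k=1}^{m-1} N \otimes L^{-k}.
  \]
  By \eqref{eq:constant} and Lemma~\ref{lem:equations}, the surjection $N^\vee \oplus Q^\vee \to \cI/\cI^2$ of \eqref{eq:obstruction} vanishes on $Q^\vee$, and on $N^\vee$ it is the surjection associated with $\iota$.
  In other words, the embedding $C_{W/B} \hookrightarrow N \oplus Q$ defining $\zeta^!$ is the embedding $C_{W/B} \hookrightarrow N$ defining $\iota^!$, followed by the inclusion of the first summand.
  Thus \eqref{eq:virtual} and \eqref{eq:excess} give $\zeta^!x = e(Q) \cap \iota^!x$.
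  Pushing forward to $B$, we obtain
  \[
    (\ev^m)^*\zeta_!(1) \cap x
    = w_*\bigg(\prod_{k=1}^{m-1} e(N \otimes L^{-k}) \cap \iota^! x\bigg).
  \]

  The map $\iota \times \id_{B\Gm}$ is a flat base change of $\iota$, so it induces the same Gysin map $A_*(B) \to A_*(W)$.
  By \eqref{eq:pushforward}, the last display is therefore the first formula of the theorem.
  For the second, substitute
  \[ e(N \otimes L^{-k}) = \sum_{j=0}^r (k\psi)^{r-j} c_j(N), \]
  and move the powers of $\psi$ outside $w_*$ by the projection formula.
\end{proof}

We close by testing the formula against a classical count in codimension two.

\begin{example}
  Let $Z \subset \PP^3$ be a smooth curve of degree $d$ and genus $g_Z$, and let $m = 2$.
  Write $H$ for the pullback of the hyperplane class by $\ev$.
  As $\deg N = 4d + 2g_Z - 2$, Theorem~\ref{thm:main} reads
  \[ (\ev^2)^*\zeta_!(1) = d\,H^2\psi^2 + (4d + 2g_Z - 2)\,H^3\psi. \]
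  Take $M = \bcM_{0,1}(\PP^3,1)$, the variety of pointed lines, and let $\sigma$ be the divisor class of lines meeting a fixed line.
  Then $\psi = \sigma - 2H$, $\int_M H^3\sigma^2 = 1$ and $\int_M H^2\sigma^3 = 2$.
  It follows that
  \[ \int_M \sigma \cdot (\ev^2)^*\zeta_!(1) = -2d + (4d + 2g_Z - 2) = 2d + 2g_Z - 2. \]
  By the Riemann--Hurwitz formula, this is the number of points of $Z$ whose tangent line meets a general line.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS}
Y.~Bae and J.~Schmitt.
\newblock Chow rings of stacks of prestable curves I. With an appendix joint with J.~Skowera.
\newblock \emph{Forum Math. Sigma}, 10:e28, 2022.

\bibitem{Fu}
W.~Fulton.
\newblock \emph{Intersection theory}.
\newblock Springer, second edition, 1998.

\bibitem{Ga}
A.~Gathmann.
\newblock Absolute and relative Gromov--Witten invariants of very ample hypersurfaces.
\newblock \emph{Duke Math. J.}, 115:171--203, 2002.

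\bibitem{GP}
T.~Graber and R.~Pandharipande.
\newblock Localization of virtual classes.
\newblock \emph{Invent. Math.}, 135:487--518, 1999.

\bibitem{HP}
D.~Halpern-Leistner and A.~Preygel.
\newblock Mapping stacks and categorical notions of properness.
\newblock \emph{Compos. Math.}, 159:530--589, 2023.

\bibitem{JY}
F.~Janda and T.~Y. Yu.
\newblock Gromov--Witten invariants with naive tangency conditions.
\newblock arXiv:2310.13059, version of October 19, 2023.

\bibitem{Kh}
A.~A. Khan.
\newblock Intersection theory on derived stacks.
\newblock arXiv:1909.01332.

\bibitem{Kr}
A.~Kresch.
\newblock Cycle groups for Artin stacks.
\newblock \emph{Invent. Math.}, 138:495--536, 1999.

\bibitem{Lu}
J.~Lurie.
\newblock Derived algebraic geometry XIV: Representability theorems.
\newblock Preprint, 2012.

\bibitem{Ma}
C.~Manolache.
\newblock Virtual pull-backs.
\newblock \emph{J. Algebraic Geom.}, 21:201--245, 2012.

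\bibitem{OP}
A.~Okounkov and R.~Pandharipande.
\newblock Gromov--Witten theory, Hurwitz theory, and completed cycles.
\newblock \emph{Ann. of Math. (2)}, 163:517--560, 2006.

\bibitem{PY}
M.~Porta and T.~Y. Yu.
\newblock Non-archimedean Gromov--Witten invariants.
\newblock arXiv:2209.13176, 2022.

\bibitem{STV}
T.~Sch\"urg, B.~To\"en, and G.~Vezzosi.
\newblock Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes.
\newblock \emph{J. Reine Angew. Math.}, 702:1--40, 2015.

\end{thebibliography}

\end{document}
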